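\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\te}{\otimes}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}

\begin{document}

\title[Effective cones of spaces of plane sheaves]{An elementary computation of the effective cone of the moduli space of plane sheaves}
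\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coskun, Huizenga and Woolf determined the effective cone of every moduli space of semistable sheaves on $\PP^2$. We give a short proof of their main theorem, in all ranks including zero. The existence of the exceptional bundle that controls the answer follows from the integrality of Euler characteristics, without continued fractions. A pencil of resolutions bounds the effective cone, and a dimension count for matrices produces Brill--Noether divisors attaining the bound.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we give a short proof of the theorem of Coskun, Huizenga and Woolf \cite[Theorem 1.3]{CHW} on extremal effective divisors on moduli spaces of sheaves on the complex projective plane.

Fix a stable Chern character $\xi$ whose moduli space $M(\xi)$ has Picard rank $2$. We allow $\xi$ to have rank zero, and then put $\mu(\xi)=+\infty$. A sheaf $U$ and a vector bundle $V$ are \emph{cohomologically orthogonal} if $H^*(U\te V)=0$. Such pairs are the source of the \emph{Brill--Noether divisors}
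$$D_V=\{U\in M(\xi): H^0(U\te V)\neq 0\}.$$

\begin{problem}[Higher rank interpolation \cite{CHW}]\label{prob}
For $U\in M(\xi)$, find the least slope of a slope-semistable bundle $V$ which is cohomologically orthogonal to $U$ and has $\mu(\xi)+\mu(V)\geq 0$.
\end{problem}

The stability hypothesis on $V$ appears in \cite[\S 2.4]{CHW}, although it is left out of the wording of the problem in that paper. It cannot be omitted in general; see Remark \ref{rem-ss}.

To state the answer, write $(\eta,\zeta)=\chi(\eta\te\zeta)$. Let $Q_\eta$ be the set of points $(\mu,\Delta)$ such that the character $\zeta$ of rank $1$, slope $\mu$ and discriminant $\Delta$ satisfies $(\eta,\zeta)=0$. The curve $Q_\xi$ is a parabola, or a vertical line in rank zero. Let $(\mu_0,\frac12)$ be its rightmost point on the line $\Delta=\frac12$. Each exceptional bundle $E_\gamma$ comes with an open interval $I_\gamma$ around its slope $\gamma$ (see \S\ref{sec-prelim}), and we will see that $\mu_0\in I_\gamma$ for a unique $\gamma$. Put $m=(\xi,E_\gamma)$ and
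$$(\mu^+,\Delta^+)=\begin{cases} Q_\xi\cap Q_{E_{-\gamma}} & \text{if } m>0,\\ (\gamma,\Delta(E_\gamma)) & \text{if } m=0,\\ Q_\xi\cap Q_{E_{-\gamma-3}} & \text{if } m<0.\end{cases}$$
Let $\xi^+\in K(\PP^2)$ be any integral character with these invariants and rank $r^+\geq 2$.

\begin{theorem}[Coskun--Huizenga--Woolf]\label{thm-main}
The space $M(\xi^+)$ is nonempty and its general point $V$ is a vector bundle. Moreover:
\begin{enumerate}
\item For general $U\in M(\xi)$, the answer to Problem \ref{prob} is $\mu^+$.
\item The locus $D_V$ is a divisor, and it spans an extremal ray of $\Eff(M(\xi))$.
\item If $m\neq0$, this ray is also an extremal ray of $\Mov(M(\xi))$.
\end{enumerate}
\end{theorem}

The other edge of the effective cone follows by duality in rank at least $3$, and was known earlier in lower rank \cite[\S7.3]{CHW}.

The theorem was preceded by work of Huizenga \cite{H} in rank one and of Woolf \cite{W} in rank zero. The proof in \cite{CHW} obtains $\gamma$ by analyzing the continued fractions of all points of the Cantor set $\R\setminus\bigcup I_\alpha$. It then uses Beilinson spectral sequences to resolve the general sheaf, maps $M(\xi)$ rationally to a moduli space of Kronecker modules, and studies the fibers of this map. The bundle $V$ comes from the theorem of Schofield and Van den Bergh \cite{SvdB}. Li and Zhao \cite{LZ} later computed the cone by a different method, based on wall-crossing for Bridgeland stability conditions.

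We keep the resolutions found in \cite{H,CHW} and dispense with the surrounding machinery. The proof has three steps.

First, if $\mu_0$ were in the Cantor set, the integers $(\xi,E)$ would tend to zero along a sequence of exceptional bundles $E$ with slopes approaching $\mu_0$. Two consecutive ones would vanish, and this would make $\xi$ a multiple of an exceptional character. This observation replaces all of \cite[\S4]{CHW} in the proof. (We neither use nor reprove the transcendence theorem of that section.)

Second, varying one block of the resolution in a pencil gives a moving curve in $M(\xi)$, and the degree of every line bundle on this curve is visible from the resolution. Such a curve is used in \cite[Theorem 7.3]{CHW} when $m=0$. We observe that it works for every $m$, so that no Kronecker moduli space or fibration is needed.

Third, a dimension count for pairs of Kronecker modules shows both that $D_V$ is a divisor and that it varies with $V$. The count is Schofield's method \cite{S}, and it needs no invariant theory. Its first half is a case of a theorem on Kronecker modules of Coskun, Huizenga and Kopper \cite{CHK}, who apply it to tensor products in combination with the results of \cite{CHW}.

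Apart from textbook sheaf theory, we quote only the results of Dr\'ezet and Le Potier stated in \S\S\ref{ss-exc}--\ref{ss-moduli}. No result of \cite{CHW} is used.

\subsection*{Organization of the paper}
In \S\ref{sec-prelim}, we state the background results. In \S\ref{sec-exc}, we construct $\gamma$ and do the numerical work. The moving curve is built in \S\ref{sec-res}, and the dimension count is in \S\ref{sec-kron}. In \S\ref{sec-eff}, we prove Theorem \ref{thm-main} and give an example.

\section{Preliminaries}\label{sec-prelim}

In this section, we fix notation and review the facts we need. General references are \cite{LP} and \cite{HL}. We often write a sheaf in place of its class in $K(\PP^2)\cong\Z^3$.

\subsection{Numerical invariants}
A character of rank $r\neq0$ has slope $\mu=c_1/r$ and discriminant $\Delta=\frac12\mu^2-\ch_2/r$, and we denote it by $(r,\mu,\Delta)$. With $P(x)=\frac12(x+1)(x+2)$, Riemann--Roch reads
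$$\chi(\eta,\zeta)=(\eta^*,\zeta)=r(\eta)r(\zeta)\big(P(\mu(\zeta)-\mu(\eta))-\Delta(\eta)-\Delta(\zeta)\big).$$
If $\eta$ has rank zero, then $(\eta,(1,\mu,\Delta))=c_1(\eta)\mu+\chi(\eta)$. If $\eta$ and $\zeta$ both have rank zero, then $\chi(\eta,\zeta)=-c_1(\eta)c_1(\zeta)$. The pairing is nondegenerate. These formulas show that if $r(\theta)>0$, then
\begin{equation}\label{eq-affine}
(\eta,(1,\mu,\Delta))=\big(c_1(\eta)-r(\eta)\mu(\theta)\big)\,\mu+\text{constant}\qquad\text{along } Q_\theta.
\end{equation}

\subsection{Exceptional bundles}\label{ss-exc}
The following facts are from \cite{DLP,D86}. An \emph{exceptional bundle} is a stable bundle $E$ with $\Ext^1(E,E)=0$. It is determined by its slope $\alpha$ and written $E_\alpha$. Its rank $r_\alpha$ is the denominator of $\alpha$, and its discriminant is $\Delta_\alpha=\frac12(1-r_\alpha^{-2})$.

The exceptional slopes are produced by bisection. Consecutive integers are \emph{neighbors}. Between neighbors $\alpha<\beta$ there is a distinguished exceptional slope $\alpha.\beta$, which is declared a neighbor of both, and every nonintegral exceptional slope arises in this way. If $(\alpha,\gamma,\beta)$ is either $(\alpha,\alpha.\beta,\beta)$ or a triple of consecutive integers, then
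\begin{equation}\label{eq-triad}
\Ext^*(E_\beta,E_\gamma)=\Ext^*(E_\gamma,E_\alpha)=\Ext^*(E_\beta,E_\alpha)=0.
\end{equation}
For arbitrary exceptional bundles, \cite[Th\'eor\`eme 6]{D86} gives
\begin{equation}\label{eq-van}
\Ext^i(E,E')=0\qquad\text{if } i>0 \text{ and } \mu(E)\leq\mu(E').
\end{equation}

\subsection{Moduli spaces and their Picard groups}\label{ss-moduli}
Let $x_\alpha\in(0,\frac12)$ be the smaller root of $x(3-x)=r_\alpha^{-2}$, so that $P(-x_\alpha)-\Delta_\alpha=\frac12$. Put $I_\alpha=(\alpha-x_\alpha,\alpha+x_\alpha)$ and
$$\delta(\mu)=\sup_{|\mu-\alpha|<3}\big(P(-|\mu-\alpha|)-\Delta_\alpha\big).$$
The intervals $I_\alpha$ are disjoint, on $I_\alpha$ the supremum is attained by $\alpha$, and $\delta(\mu)>\frac12$ for rational $\mu$ \cite{D87}. Since $P(-y)=P(y-3)$, the function $\delta$ is also the supremum of the functions $P(-\operatorname{dist}(\mu,\alpha+3\Z))-\Delta_\alpha$. Hence it is $\frac32$-Lipschitz.

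A semistable sheaf of positive rank either is a direct sum of copies of one exceptional bundle or satisfies $\Delta\geq\delta(\mu)$. The semistable sheaves of a given character form an irreducible family, and their moduli space is projective and locally factorial. It has Picard rank $2$ exactly when
\begin{equation}\label{eq-two}
r>0 \text{ and } \Delta>\delta(\mu),\qquad\text{or}\qquad r=0\text{ and } c_1\geq3.
\end{equation}
In particular, $\chi(\xi,\xi)<0$. Let $\xi^\perp\subset K(\PP^2)\te\R$ be the orthogonal complement for $(-,-)$. Each integral $\zeta\in\xi^\perp$ defines a line bundle $\lambda(\zeta)$ on $M(\xi)$. Its pullback to the base of a family $\cU$ is $\det Rp_*(\cU\te\zeta)^{-1}$, where $p$ is the projection to the base. This gives an isomorphism $\lambda:\xi^\perp\to\NS(M(\xi))_\R$. For these statements see \cite{DLP,D88} and \cite[Chapters 16--18]{LP} in positive rank, and \cite{LP93} in rank zero.

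Let $V$ be a slope-semistable bundle with $(\xi,V)=0$ and $\mu(\xi)+\mu(V)\geq0$. Then $H^2(U\te V)=0$ for every semistable $U$ of character $\xi$, by Serre duality. So in any family $Rp_*(\cU\te V)$ is locally represented by a square matrix. The determinant is canonical, and descends to a section of $\lambda(V)$ with zero locus $D_V$. Thus $D_V$ is an effective divisor of class $\lambda(V)$ as soon as one such $U$ is cohomologically orthogonal to $V$.

\subsection{Complete families}
A flat family of sheaves over a smooth variety is \emph{complete} if all its Kodaira--Spencer maps are surjective. In positive rank the next lemma is due to Dr\'ezet and Le Potier (see \cite{DLP,D88} and \cite[Lemma 18.3.1]{LP}). We include a proof, since we also need rank zero.

\begin{lemma}\label{lem-ss}
Consider a complete family of pure sheaves $U$ of character $\eta$ with $\Ext^2(U,U(-1))=0$. If $r(\eta)>0$ and $\Delta(\eta)\geq\delta(\mu(\eta))$, its general member is semistable. If $\eta$ satisfies \eqref{eq-two}, its members are semistable outside codimension $2$.
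\end{lemma}

\begin{proof}
By Serre duality and purity, $\Ext^2(U,U)=0$ as well. So the base is smooth over the stack of sheaves, which has dimension $-\chi(\eta,\eta)$ along its image. Suppose $U$ has Harder--Narasimhan factors $G_1\subset U,G_2,\dots,G_k$, with $k\geq2$. Since $\Ext^2(G_j,G_i)=0$ for $i\leq j$, the sheaves of this type form a stack of dimension $-\sum_{i\leq j}\chi(G_j,G_i)$. They therefore occur in codimension
$$c=-\sum_{i<j}\chi(G_i,G_j).$$
In rank zero, $c=\sum_{i<j}c_1(G_i)c_1(G_j)\geq c_1(\eta)-1\geq2$.

Let the rank be positive, and write $\ch G_i=(r_i,\mu_i,\Delta_i)$. As $\Ext^2(U,U(-1))=0$, the restriction of the family to a line avoiding the singularities of $U$ is complete near $U$. In a complete family on $\PP^1$, two summands have degrees differing by $3$ or more only in codimension at least $2$. We may therefore assume $\mu_1-\mu_k\leq2$. Then $\Hom(G_i,G_j)=\Ext^2(G_i,G_j)=0$ for $i<j$, so each term $-\chi(G_i,G_j)$ of $c$ is nonnegative.

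If $G_1$ is a sum of exceptional bundles, then
$$c\geq\chi(G_1,G_1)-\chi(G_1,\eta)\geq 1+r_1r(\eta)\big(\Delta(\eta)-\delta(\mu(\eta))\big),$$
which suffices. The same argument applies to $G_k$, using $\chi(\eta,G_k)$. Otherwise, for $i=1,k$, the integer $\chi(G_i,G_i)=r_i^2(1-2\Delta_i)$ is at most $-1$. Hence
$$c\geq r_1r_k\big(\Delta_1+\Delta_k-P(\mu_k-\mu_1)\big)\geq\frac12\Big(\frac{r_k}{r_1}+\frac{r_1}{r_k}\Big)\geq1.$$
Equality throughout would force $\ch G_1=\ch G_k$, so $c\geq2$.
\end{proof}

\section{The corresponding exceptional slope}\label{sec-exc}

In this section, we show that $\gamma$ exists and express $\xi$ and $\xi^+$ in terms of the exceptional bundles next to $E_\gamma$. Write $r=r(\xi)$, and define $\ell$ and $f$ by
$$\ell(\mu,\Delta)=(\xi,(1,\mu,\Delta))=f(\mu)-r\big(\Delta-\tfrac12\big).$$
Then $\mu_0$ is the largest root of the polynomial $f$. If $r=0$, then $f$ is linear and increasing. If $r>0$, then $f(\mu)=r(P(\mu+\mu(\xi))-\Delta(\xi)-\frac12)$, where $\Delta(\xi)+\frac12>1=P(0)=P(-3)$. In both cases
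\begin{equation}\label{eq-f}
f<0\text{ on }[\mu_0-3,\mu_0),\qquad f>0\text{ on }(\mu_0,\infty),\qquad \mu(\xi)+\mu_0>0.
\end{equation}

\begin{theorem}\label{thm-exist}
The number $\mu_0$ lies in $I_\gamma$ for some exceptional slope $\gamma$.
\end{theorem}

\begin{proof}
Let $\alpha<\beta$ be neighbors and put $y=\beta-\alpha\leq1$. The equation $\chi(E_\beta,E_\alpha)=0$ reads $y(3-y)=r_\alpha^{-2}+r_\beta^{-2}$. Subtracting the equation for $x_\alpha$ gives $(y-x_\alpha)(3-y-x_\alpha)=r_\beta^{-2}$. This and the symmetric identity yield
\begin{equation}\label{eq-gap}
0<\beta-(\alpha+x_\alpha)<r_\beta^{-2},\qquad 0<(\beta-x_\beta)-\alpha<r_\alpha^{-2}.
\end{equation}

Suppose $\mu_0$ lies in none of the intervals. Bisection gives an infinite sequence of neighbors $\alpha_n<\mu_0<\beta_n$, in which $\gamma_n=\alpha_n.\beta_n$ is one of $\alpha_{n+1},\beta_{n+1}$. The $\gamma_n$ are distinct and bounded, so their denominators $r_n$ tend to infinity. Applying \eqref{eq-gap} to $\alpha_{n+1},\beta_{n+1}$ gives $|\gamma_n-\mu_0|<r_n^{-2}$. Since $f(\mu_0)=0$, it follows that
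$$(\xi,E_{\gamma_n})=r_nf(\gamma_n)+\frac{r}{2r_n}\longrightarrow0.$$
These numbers are integers, so they vanish for large $n$.

Thus there are neighbors $\alpha<\beta$ such that $\xi$ is orthogonal to $E_{\alpha.\beta}$ and to one of $E_\alpha,E_\beta$. This determines $\xi$ up to a scalar. By \eqref{eq-triad} and Serre duality, $\xi$ is proportional to $E_\beta^*$ in the first case and to $E_\alpha^*(-3)$ in the second. Both contradict $\chi(\xi,\xi)<0$.
\end{proof}

From now on, $\gamma$ is this slope, $m=(\xi,E_\gamma)$, and $(\alpha,\gamma,\beta)$ is a triple as in \eqref{eq-triad}. By \eqref{eq-gap}, we have $\alpha<\gamma-x_\gamma$ and $\gamma+x_\gamma<\beta$. Put
$$A=E_{-\alpha-3},\qquad B=E_{-\beta},\qquad F=\begin{cases}E_{-\gamma}&\text{if }m>0,\\ B&\text{if }m=0,\\ E_{-\gamma-3}&\text{if }m<0.\end{cases}$$
By \eqref{eq-triad} and Serre duality,
\begin{equation}\label{eq-AB}
H^*(A\te E_\gamma)=H^*(B\te E_\gamma)=\Ext^*(B,A)=0.
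\end{equation}
The three cases in the definition of $\xi^+$ therefore all say that $(\xi,\xi^+)=(F,\xi^+)=0$.

\begin{lemma}\label{lem-pos}
We have $\mu(F)<\mu(\xi)$, the point $(\mu^+,\Delta^+)$ is well defined, and $\mu(\xi)+\mu^+>0$. If $m>0$, then $\mu^+>\gamma-x_\gamma$. If $m<0$, then $\gamma<\mu^+<\gamma+x_\gamma$. In both of these cases $\Delta^+\geq\delta(\mu^+)$.
\end{lemma}

\begin{proof}
By \eqref{eq-f}, $\mu(\xi)+\gamma>-1$. If also $\mu(\xi)+\gamma\leq0$, then $m\leq rr_\gamma(\delta(\mu(\xi))-\Delta(\xi))<0$. This proves $\mu(F)<\mu(\xi)$ and settles the case $m=0$.

Let $m\neq0$. By \eqref{eq-affine}, $\ell$ is an increasing affine function of $\mu$ along $Q_F$. It has a unique zero $(\mu^+,\Delta^+)$, which is rational.

If $m>0$, then $Q_F$ is the graph of $P(\mu-\gamma)-\Delta_\gamma$. At its point $(\gamma-x_\gamma,\frac12)$ we have $\ell<0$, so $\mu^+>\gamma-x_\gamma$. The graph agrees with that of $\delta$ on $(\gamma-x_\gamma,\gamma]$ and has slope at least $\frac32$ afterwards, so $\Delta^+\geq\delta(\mu^+)$.

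If $m<0$, then $Q_F$ is the graph of $P(\gamma-\mu)-\Delta_\gamma$. At its point $(\gamma,1-\Delta_\gamma)$ we have $\ell\leq\ell(\gamma,\Delta_\gamma)<0$, and at $(\gamma+x_\gamma,\frac12)$ we have $\ell>0$. So $\gamma<\mu^+<\gamma+x_\gamma$ and $\Delta^+=\delta(\mu^+)$.

Finally, $f(\mu^+)=r(\Delta^+-\frac12)\geq0$ and $\mu^+>\mu_0-3$. By \eqref{eq-f}, $\mu^+\geq\mu_0>-\mu(\xi)$.
\end{proof}

Let $N=\dim\Hom(A,B)$. For $x,y\in\Z^2$, put
$$\langle x,y\rangle=x_1y_1+x_2y_2-Nx_1y_2=\chi(x_2B-x_1A,\;y_2B-y_1A).$$
Call $x$ \emph{imaginary} if $x_1,x_2>0$ and $\langle x,x\rangle<0$. The last condition means $x_1/x_2+x_2/x_1<N$.

\begin{lemma}\label{lem-exp}
There is an imaginary vector $v=(a,b)$ with $\xi=bB-aA+mF$. If $m\neq0$, there is also an imaginary vector $w=(a',b')$ such that
$$\begin{array}{lll}
b'B-a'A=-(\xi^+)^*(-3)&\text{and}\quad\langle v,w\rangle=0&\text{if }m>0,\\[2pt]
b'B-a'A=(\xi^+)^*&\text{and}\quad\langle w,v\rangle=0&\text{if }m<0.
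\end{array}$$
\end{lemma}

\begin{proof}
By \eqref{eq-AB}, the matrix of $\chi$ on $A,B,E_{-\gamma}$ is unitriangular. So these classes are a basis of $K(\PP^2)$, and $A,B$ are a basis of the classes orthogonal to $E_\gamma$. The class $\xi-mF$ is orthogonal to $E_\gamma$. So is the class in the display, by Serre duality and $(F,\xi^+)=0$. This defines $v,w\in\Z^2$. The stated relation between them is $(\xi-mF,\xi^+)=0$.

The linear form $e(\eta)=c_1(\eta)+(\gamma+\frac32)r(\eta)$ is negative on $A$ and positive on $B$. If $\langle x,x\rangle<0$, then $x_1x_2>0$, so $x$ is imaginary provided $e(x_2B-x_1A)>0$. By Lemma \ref{lem-pos}, this criterion applies to $v$ when $m=0$ and to $w$ when $m\neq0$.

It remains to treat $v$ when $m\neq0$. If $m>0$, then $E_\alpha$ is orthogonal to $B$ and $F$, so $a=-(\xi,E_\alpha)$. This is positive, because the invariants of $E_\alpha$ lie on $Q_F$ to the left of $\mu^+$. Now $\langle v,w\rangle=0$ gives $b/a=N-a'/b'>b'/a'$. Hence $b>0$ and $a/b+b/a<a'/b'+b/a=N$. If $m<0$, then $E_\beta$ is orthogonal to $A$ and $F$, and its invariants lie on $Q_F$ to the right of $\mu^+$. So $b=(\xi,E_\beta)>0$, and we conclude in the same way from $a/b=N-b'/a'>a'/b'$.
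\end{proof}

\section{Resolutions and the moving curve}\label{sec-res}

In this section, we realize the expression for $\xi$ by resolutions and use them to bound the effective cone. The first lemma is a standard argument; compare \cite[Proposition 2.6]{H} and \cite[Proposition 5.3]{CHW}.

\begin{lemma}\label{lem-coker}
Let $X,Y$ be nonzero direct sums of exceptional bundles with $\Ext^1(X,X)=\Ext^1(Y,Y)=0$. Assume $1\leq\mu(Y')-\mu(X')<3$ for all exceptional summands $X'$ of $X$ and $Y'$ of $Y$. Assume also that $\eta=Y-X$ has rank $\rho\geq0$ and $\chi(\eta,\eta)<0$.

Then, outside a closed subset of codimension at least $2$ in $\Hom(X,Y)$, the maps are injective, and their cokernels $U$ form a complete family of pure sheaves with $\Ext^2(U,U(-1))=0$. If $\rho\geq2$, the general cokernel is locally free.
\end{lemma}

\begin{proof}
We have $\Ext^1(X,Y(-1))=0$ by \eqref{eq-van}. Serre duality and stability give
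$$\Ext^2(X,Y(-2))=\Ext^2(Y,X)=\Ext^2(X,X(-1))=\Ext^2(Y,Y(-1))=0.$$
In particular, $X^*\te Y$ is $0$-regular, hence globally generated. The maps that drop rank at a given point therefore form an irreducible variety of codimension $\rho+1$. This proves the last assertion.

Let $L$ range over lines if $\rho\geq1$, and over points if $\rho=0$. The maps that drop rank somewhere on $L$ form an irreducible closed set $Z_L$ of codimension at least $\max(\rho,1)$. A map outside $Z_L$ is injective. Its cokernel has no zero-dimensional subsheaf, and is locally free off a finite set if $\rho\geq1$, so it is pure. If $\bigcap Z_L$ contained a divisor, then $\rho\leq1$ and all the $Z_L$ would coincide. The general cokernel would then be zero or a line bundle, contrary to $\chi(\eta,\eta)<0$.

The Kodaira--Spencer map is the composite $\Hom(X,Y)\to\Hom(X,U)\to\Ext^1(U,U)$. The first arrow is onto because $\Ext^1(X,X)=0$. The second is onto because $\Ext^1(Y,U)$ sits between $\Ext^1(Y,Y)=0$ and $\Ext^2(Y,X)=0$. The remaining vanishings give $\Ext^1(X,U(-1))=\Ext^2(Y,U(-1))=0$, and hence $\Ext^2(U,U(-1))=0$.
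\end{proof}

Now take
$$(X,Y)=\begin{cases}(A^a,\;B^b\oplus F^m)&\text{if }m\geq0,\\ (A^a\oplus F^{|m|},\;B^b)&\text{if }m<0.\end{cases}$$
The hypotheses of Lemma \ref{lem-coker} hold by \eqref{eq-triad} and \eqref{eq-van}, and because $\gamma-\alpha$ and $\beta-\gamma$ lie in $(0,1]$. Write $U_s$ for the cokernel of $s\in S=\Hom(X,Y)$. Let $S^\circ\subset S$ be the open set where $s$ is injective and $U_s$ is semistable. By Lemmas \ref{lem-coker} and \ref{lem-ss}, the complement of $S^\circ$ has codimension at least $2$. By completeness, $S^\circ\to M(\xi)$ is dominant.

\begin{proposition}\label{prop-curve}
If $\lambda(\zeta)$ is the class of an effective divisor on $M(\xi)$, then $(F,\zeta)\leq0$.
\end{proposition}

\begin{proof}
Let $F^n$ be the summand $F^{|m|}$ of $X$ or $Y$ if $m\neq0$, and let it be $Y=B^b$ if $m=0$. Write $S=T'\oplus T$, where $T$ is the block of maps into or out of $F^n$. Choose a general point $s=(t',t)$, so that $U_s$ is not on the given divisor. The complement of $S^\circ$ meets $\{t'\}\times T$ in codimension at least $2$. The intersection is a cone, since rescaling $F^n$ does not change the cokernel. So a general line through $[t]$ in $\PP(T)$ avoids it.

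This line parameterizes a family $\cU$ of semistable sheaves. On $\PP^2\times\PP^1$ it is resolved by the pullbacks of $X$ and $Y$, except that $F^n$ is twisted by $\OO_{\PP^1}(1)$ if it lies in $Y$ and by $\OO_{\PP^1}(-1)$ if it lies in $X$. Only this summand contributes to the degree of $Rp_*(\cU\te\zeta)$, so
$$\deg\lambda(\zeta)|_{\PP^1}=-n\,(F,\zeta).$$
The degree is nonnegative because the image of $\PP^1$ is not contained in the divisor.
\end{proof}

\section{Kronecker modules}\label{sec-kron}

In this section, we carry out the dimension count, following the method of \cite{S}. A \emph{Kronecker module} of dimension $x=(x_1,x_2)$ is an $N$-tuple $\phi=(\phi_i)$ of linear maps $\C^{x_1}\to\C^{x_2}$. Let $R_x$ be the vector space of these modules. For $\phi\in R_x$ and $\psi\in R_y$, the spaces $\Hom(\phi,\psi)$ and $\Ext^1(\phi,\psi)$ are the kernel and cokernel of
\begin{equation}\label{eq-d}
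\begin{aligned}
\Hom(\C^{x_1},\C^{y_1})\oplus\Hom(\C^{x_2},\C^{y_2})&\longrightarrow\Hom(\C^{x_1},\C^{y_2})^N,\\
(g_1,g_2)&\longmapsto(g_2\phi_i-\psi_ig_1)_i.
\end{aligned}
\end{equation}
Their dimensions differ by $\langle x,y\rangle$.

\begin{lemma}\label{lem-kron}
Let $v,w$ be any imaginary vectors.
\begin{enumerate}
\item If $\langle v,w\rangle\geq0$, then $\Ext^1(\phi,\psi)=0$ for general $(\phi,\psi)\in R_v\times R_w$.
\item If $w-v$ or $v-w$ is imaginary, then for any dense open sets $O\subset R_v$ and $O'\subset R_w$ there are $\phi\in O$ and $\psi\in O'$ with $\Hom(\phi,\psi)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J_{x,y}$ be the variety of modules in $R_{x+y}$ together with a submodule of dimension $x$. It is a vector bundle over a product of two Grassmannians, and has dimension $\dim R_{x+y}+\langle x,y\rangle$. So if a general module of dimension $v$ has a submodule of dimension $x$ with quotient of dimension $y$, then $\langle x,y\rangle\geq0$. This implies
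\begin{equation}\label{eq-stable}
x_2\geq\frac{v_2}{v_1}\,x_1,\qquad\text{or equivalently}\qquad y_1\geq\frac{v_1}{v_2}\,y_2.
\end{equation}
Indeed, otherwise $x_1,y_2>0$ and $\langle x,y\rangle<x_1y_2(v_1/v_2+v_2/v_1-N)<0$. The same holds for $w$.

(1) Let $H_u$ be the variety of triples $(\phi,\psi,g)$ in which $g\in\Hom(\phi,\psi)$ has ranks $u=(u_1,u_2)$. Put $k=v-u$ and $c=w-u$. The pairs of linear maps $g$ of these ranks form an irreducible variety of dimension $\sum_j(v_jw_j-k_jc_j)$. Each imposes $N(v_1w_2-k_1c_2)$ independent linear conditions on $(\phi,\psi)$. Hence $H_u$ is irreducible, and
$$\dim H_u=\dim(R_v\times R_w)+\langle v,w\rangle-\langle k,c\rangle.$$
If $H_u$ dominates $R_v\times R_w$, we may apply \eqref{eq-stable} to the kernel and the cokernel of $g$. We obtain
$$\langle k,c\rangle\geq k_1c_2\Big(\frac{w_1}{w_2}+\frac{v_2}{v_1}-N\Big)=\frac{k_1c_2}{v_1w_2}\langle v,w\rangle\geq0.$$
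So a general pair has $\dim\Hom(\phi,\psi)\leq\langle v,w\rangle$, which proves (1).

(2) Transposition exchanges the two cases, so let $c=w-v$ be imaginary. We only need the case $\langle v,w\rangle\geq0$, and this hypothesis of (1) is kept in force for (2). Then $\langle v,c\rangle>0$, and (1) gives $\phi\in R_v$ and $\phi'\in R_c$ with $\dim\Hom(\phi,\phi')=\langle v,c\rangle$. The space $\Hom(\phi,\phi')$ is the kernel of the differential of $J_{v,c}\to R_w$ at the point $\phi\subset\phi\oplus\phi'$. The differential is therefore surjective, and the general module in $R_w$ has a submodule of dimension $v$. Thus $H_v$ dominates $R_w$. It also dominates $R_v$, as direct sums show. Since $H_v$ is irreducible, its general point lies over both $O$ and $O'$.
\end{proof}

\section{The effective and movable cones}\label{sec-eff}

In this section, we construct $V$ and finish the proof. We return to the vectors $v,w$ of Lemma \ref{lem-exp}.

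\subsection{The orthogonal bundles}
Assume $m\neq0$. After choosing a basis of $\Hom(A,B)$, a module $\phi\in R_x$ is the same thing as a complex $K_\phi=[A^{x_1}\to B^{x_2}]$ in degrees $-1$ and $0$. By \eqref{eq-van} and \eqref{eq-AB}, there are no higher Ext groups among $A$ and $B$, and $\Hom(B,A)=0$. So the two-term complex \eqref{eq-d} computes $\Ext^*(K_\phi,K_\psi)$.

For general $\psi\in R_w$, define $V_\psi$ by
$$\begin{array}{ll}
0\to B^*(-3)^{b'}\xrightarrow{\ \psi^*\ }A^*(-3)^{a'}\to V_\psi\to0&\text{if }m>0,\\[3pt]
0\to A^{a'}\xrightarrow{\ \psi\ }B^{b'}\to V_\psi^*\to0&\text{if }m<0.
\end{array}$$
By Lemmas \ref{lem-exp} and \ref{lem-coker}, the $V_\psi$ form a complete family of vector bundles of character $\xi^+$ with $\Ext^2(V_\psi,V_\psi(-1))=0$. (Completeness and this vanishing are preserved by dualizing.) By Lemmas \ref{lem-pos} and \ref{lem-ss}, the general $V_\psi$ is semistable.

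\begin{lemma}\label{lem-orth}
Let $\phi\in R_v$ be the block $A^a\to B^b$ of $s\in S^\circ$. Then $U_s$ is cohomologically orthogonal to $V_\psi$ if and only if
$$\Hom(\phi,\psi)=0\quad(\text{when }m>0),\qquad \Hom(\psi,\phi)=0\quad(\text{when }m<0).$$
This holds for general $s$ and $\psi$.
\end{lemma}

\begin{proof}
The bundle $V_\psi$ is quasi-isomorphic to $K_\psi^*(-3)[1]$ if $m>0$ and to $K_\psi^*$ if $m<0$. In either case $F\te V_\psi$ is a shift of the Serre dual of $E_\gamma\te K_\psi$, so it has no cohomology by \eqref{eq-AB}. We may therefore delete $F^{|m|}$ from the resolution of $U_s$, and
$$H^i(U_s\te V_\psi)=\mathbb H^i(K_\phi\te V_\psi)=\begin{cases}\Ext^{1-i}(K_\phi,K_\psi)^*&\text{if }m>0,\\ \Ext^i(K_\psi,K_\phi)&\text{if }m<0.\end{cases}$$
By Lemma \ref{lem-exp}, the relevant $\Hom$ and $\Ext^1$ have the same dimension. They vanish for a general pair by Lemma \ref{lem-kron}(1).
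\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
If $m=0$, the only point of $M(\xi^+)$ is a direct sum $V$ of copies of $E_\gamma$. It is cohomologically orthogonal to every $U_s$ with $s\in S^\circ$, by \eqref{eq-AB}. If $m\neq0$, Lemma \ref{lem-orth} gives a semistable bundle of character $\xi^+$ that is cohomologically orthogonal to some $U_s$. By irreducibility and semicontinuity, the general $V\in M(\xi^+)$ has the same property. Since $\mu(\xi)+\mu^+>0$, in all cases $D_V$ is an effective divisor of class $\lambda(\xi^+)\neq0$.

\smallskip
\emph{Part (2).} Since $\mu(F)<\mu(\xi)$, the linear form $(F,-)$ is not identically zero on the plane $\xi^\perp$. It vanishes on $\xi^+$, and it is nonpositive on the effective cone by Proposition \ref{prop-curve}. Hence $D_V$ spans an extremal ray.

\smallskip
\emph{Part (1).} The bundle $V$ has slope $\mu^+$ and is cohomologically orthogonal to every $U\notin D_V$. Let $V'$ be any bundle as in Problem \ref{prob}. Its invariants lie on $Q_\xi$. If $r=0$, this already forces $\mu(V')=\mu^+$. Let $r>0$. The divisor $D_{V'}$ is effective, so $(F,V')\leq0$. By \eqref{eq-affine}, the function $(F,(1,\mu,\Delta))$ is strictly decreasing along $Q_\xi$, and it vanishes at $\mu^+$. Therefore $\mu(V')\geq\mu^+$.

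\smallskip
\emph{Part (3).} The ray does not depend on $r^+$, so we may take $r^+$ large enough that $w-v$ is imaginary. Let $O\subset R_v$ be the set of blocks $\phi$ of maps $s\in S^\circ$ with $U_s\notin D_V$; it is dense and open. Let $O'\subset R_w$ be a dense open set of modules $\psi$ for which $V_\psi$ is a semistable bundle and $D_{V_\psi}\neq M(\xi)$. Apply Lemma \ref{lem-kron}(2) to the pair $(v,w)$ if $m>0$ and to $(w,v)$ if $m<0$; in each case the pairing is zero. By Lemma \ref{lem-orth}, we obtain $\psi\in O'$ and a sheaf in $D_{V_\psi}\setminus D_V$.

Thus $D_V$ and $D_{V_\psi}$ are distinct linearly equivalent divisors. Removing their common part leaves a nonzero movable divisor, whose class lies on the ray of $D_V$ by part (2). Since $\Mov(M(\xi))\subset\Eff(M(\xi))$, the ray is extremal in $\Mov(M(\xi))$. \qed

\begin{remark}\label{rem-ss}
In part (1), semistability of $V'$ serves only to make $H^2(U'\te V')$ vanish for every $U'\in M(\xi)$. In ranks $0$ and $1$ this group does not depend on $U'$, so the conclusion holds for arbitrary bundles $V'$. In higher rank some hypothesis is necessary. For instance, if $U$ is a bundle of rank $2$ and slope $0$, then $U\cong U^*$, so $V^*(-3)$ is cohomologically orthogonal to $U$ whenever $V$ is. For large $n$, the unstable bundle $V^n\oplus V^*(-3)$ then has slope strictly between $0$ and $\mu^+$.
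\end{remark}

\begin{example}
We close with the character $\xi=(2,0,\frac{11}2)$, which is considered in \cite[\S3]{CHW}. Here $\mu_0=\gamma=2$ and $m=1$, so $A=\OO(-4)$, $B=\OO(-3)$ and $F=\OO(-2)$. We find $v=(5,6)$ and, for $r^+=4$, $w=(9,5)$. The resolutions are
$$0\to\OO(-4)^5\to\OO(-3)^6\oplus\OO(-2)\to U\to0,\qquad 0\to\OO^5\to\OO(1)^9\to V\to0,$$
and $\mu^+=\frac94$. The moving curve keeps the $6\times5$ matrix of linear forms fixed and varies the row of five quadrics in a pencil. For $(\mu,\Delta)\in Q_\xi$, the class $\lambda(1,\mu,\Delta)$ has degree $2\mu-\frac92$ on this curve. The parabola $Q_\xi$ meets the graph of $\delta$ already at $\mu=\frac{21}{10}$. So the orthogonal characters with $\frac{21}{10}\leq\mu<\frac94$ have semistable multiples, but their divisor classes are not effective.
\end{example}

\begin{thebibliography}{SvdB}

\bibitem[CHK]{CHK} I. Coskun, J. Huizenga and J. Kopper, \emph{The cohomology of general tensor products of vector bundles on $\PP^2$}, Selecta Math. (N.S.) 27 (2021); arXiv:2008.10695.

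\bibitem[CHW]{CHW} I. Coskun, J. Huizenga and M. Woolf, \emph{The effective cone of the moduli space of sheaves on the plane}, J. Eur. Math. Soc. 19 (2017), 1421--1467; arXiv:1401.1613.

\bibitem[D86]{D86} J.-M. Dr\'ezet, \emph{Fibr\'es exceptionnels et suite spectrale de Beilinson g\'en\'eralis\'ee sur $\PP_2(\C)$}, Math. Ann. 275 (1986), 25--48.

\bibitem[D87]{D87} J.-M. Dr\'ezet, \emph{Fibr\'es exceptionnels et vari\'et\'es de modules de faisceaux semi-stables sur $\PP_2(\C)$}, J. Reine Angew. Math. 380 (1987), 14--58.

\bibitem[D88]{D88} J.-M. Dr\'ezet, \emph{Groupe de Picard des vari\'et\'es de modules de faisceaux semi-stables sur $\PP_2(\C)$}, Ann. Inst. Fourier 38 (1988), 105--168.

\bibitem[DLP]{DLP} J.-M. Dr\'ezet and J. Le Potier, \emph{Fibr\'es stables et fibr\'es exceptionnels sur $\PP_2$}, Ann. Sci. \'Ecole Norm. Sup. (4) 18 (1985), 193--243.

\bibitem[H]{H} J. Huizenga, \emph{Effective divisors on the Hilbert scheme of points in the plane and interpolation for stable bundles}, J. Algebraic Geom. 25 (2016), 19--75; arXiv:1210.6576.

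\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[LP93]{LP93} J. Le Potier, \emph{Faisceaux semi-stables de dimension $1$ sur le plan projectif}, Rev. Roumaine Math. Pures Appl. 38 (1993), 635--678.

\bibitem[LP97]{LP} J. Le Potier, \emph{Lectures on vector bundles}, Cambridge Studies in Advanced Mathematics 54, Cambridge University Press, 1997.

\bibitem[LZ]{LZ} C. Li and X. Zhao, \emph{Birational models of moduli spaces of coherent sheaves on the projective plane}, Geom. Topol. 23 (2019), 347--426; arXiv:1603.05035.

\bibitem[S]{S} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. (3) 65 (1992), 46--64.

\bibitem[SvdB]{SvdB} A. Schofield and M. Van den Bergh, \emph{Semi-invariants of quivers for arbitrary dimension vectors}, Indag. Math. (N.S.) 12 (2001), 125--138.

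\bibitem[W]{W} M. Woolf, \emph{Nef and effective cones on the moduli space of torsion sheaves on the projective plane}, arXiv:1305.1465.

\end{thebibliography}

\end{document}
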